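\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newenvironment{Example}{\begin{Ex}}{\hfill$\Diamond$\end{Ex}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\Sch}{\mathscr S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\gdom}{\triangleright}
\newcommand{\gedom}{\trianglerighteq}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\core}{core}

\begin{document}
\title[Blocks of truncated $q$-Schur algebras]
{Blocks of truncated $q$-Schur algebras:\\ a correction and a short proof}
\author{Claude}
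\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short determination of the blocks of every truncated
$q$-Schur algebra of type~$A$. The classification stated by Mathas and
Soriano is false in general. We give counterexamples, prove a corrected
theorem for all cosaturated weight posets, and recover the ``only if''
half of their statement and the theorems of Donkin and Cox.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the blocks of the truncated $q$-Schur algebras of
type~$A$ by a short argument with beta numbers. Our aim was to simplify
the proof of the Main Theorem of Mathas and Soriano~\cite{MS}. That
theorem cannot be proved as stated, because \emph{its ``if'' direction is
false}: Example~\ref{counter} is a counterexample with six partitions.
We prove instead a corrected classification, in the same generality.

The blocks of the usual Schur algebras were found by
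Donkin~\cite{Donkin:IV}, and those of their $q$-analogues by James and
Mathas~\cite{JM} and Cox~\cite{Cox}. From these papers, and
from~\cite{MS}, we take the plan of linking each partition to a maximal
one. As in \cite{JM,LM,MS}, the links come from the Jantzen sum formula.
Our simplification is to sort the links by an integer $s$, which runs
through $e,ep,ep^2,\dots$, and to treat every $s$ by the same argument.
This removes the classification of projective Weyl modules, the reduction
to a second Schur algebra with $q=1$, and the case distinctions on the
characteristic that are used in~\cite{MS}. No result of~\cite{MS} is
assumed.

To state the theorem, fix a field $k$ of characteristic $p\ge0$ and a
non-zero $q\in k$. Let $e$ be the least positive integer with
$1+q+\dots+q^{e-1}=0$, or $e=0$ if there is none. The set
\[ \Q=\{e,ep,ep^2,\dots\}\setminus\{0\} \]
is totally ordered by divisibility. Write $\gedom$ for the dominance order
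on the set $\Lambda_r$ of partitions of~$r$. Fix a \textbf{cosaturated}
set $\Lambda\subseteq\Lambda_r$, which means that
$\mu\gedom\lambda\in\Lambda$ implies $\mu\in\Lambda$. The
\textbf{truncated $q$-Schur algebra} is
\[ \Sch(\Lambda)=\End_{\mathscr H}\Big(\bigoplus_{\mu\in\Lambda}M(\mu)\Big), \]
where $M(\mu)$ is the permutation module of the Hecke algebra
$\mathscr H$ of $\mathfrak S_r$ over $k$ with parameter~$q$;
see~\cite{M}. It is a quasi-hereditary cellular algebra with Weyl modules
$\Delta^\lambda$, for $\lambda\in\Lambda$. We write $\lambda\sim\mu$ when
$\Delta^\lambda$ and $\Delta^\mu$ lie in the same block
of~$\Sch(\Lambda)$, and we also call the classes of $\sim$ blocks.

Let $s\ge2$, let $\lambda$ be a partition with $s$-core $\kappa$, and put
\[ n=\min\{\,i\ge1\mid\kappa_i-\kappa_{i+1}\ne s-1\,\},\qquad
   \lambda^{(s)}=(\kappa_1+|\lambda|-|\kappa|,\ \kappa_2,\ \kappa_3,\dots). \]
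We call $\lambda$ \textbf{$s$-horizontal} if $\lambda_i=\kappa_i$ for all
$i>n$, and \textbf{$s$-deep} otherwise. The \textbf{$s$-class} of
$\lambda\in\Lambda$ is the set of members of $\Lambda$ with
$s$-core~$\kappa$. Its most dominant member is $\lambda^{(s)}$. Say that
$\lambda$ is \textbf{$s$-active} if $\lambda\gedom\mu$ for some $s$-deep
$\mu$ in its $s$-class. Define $R_s\colon\Lambda\to\Lambda$ by
\[ R_s(\lambda)=\begin{cases}
    \lambda^{(s)},&\text{if $\lambda$ is $s$-active},\\
    \lambda,&\text{otherwise,}\end{cases} \]
and set $\widehat\lambda=R_eR_{ep}R_{ep^2}\cdots(\lambda)$. There is one
factor for each $s\in\Q$ with $s\le r$, and the largest $s$ is applied
first.

\begin{MainTheorem}
Suppose that $\Lambda\subseteq\Lambda_r$ is cosaturated and that
$\lambda,\mu\in\Lambda$. Then $\lambda\sim\mu$ if and only if
$\widehat\lambda=\widehat\mu$. Moreover, $\widehat\lambda$ is the most
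dominant partition in the block of~$\lambda$.
\end{MainTheorem}

Evaluating $R_s$ takes at most one test for membership of~$\Lambda$; see
the remark after Lemma~\ref{down}.

We now recall the statement in~\cite{MS}. For $\mu\in\Lambda$ let
$\ell=\ell_\Lambda(\mu)\ge0$ be minimal such that every member of the
$e$-class of $\mu$ agrees with $\core_e(\mu)$ below row~$\ell$. If
$\ell\le1$ put $s_\Lambda(\mu)=1$. Otherwise $s_\Lambda(\mu)$ is the
largest $s\in\{1\}\cup\Q$ such that $\mu_i-\mu_{i+1}\equiv-1\pmod s$ for
$1\le i<\ell$. If $s=s_\Lambda(\mu)>1$ put
$\chi_\Lambda(\mu)=(\mu-\core_s(\mu))/s$.\footnote{This is the definition
in \cite[\S3.5]{MS}. The introduction of \cite{MS} subtracts the $e$-core
instead, which need not give integers. The difference does not affect
Examples \ref{counter} and~\ref{counter2}.} The $0$-core of a partition is
the partition itself. The assertion of \cite{MS} is that $\lambda\sim\mu$
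if and only if
\begin{equation}\label{MS}
\begin{gathered}
\core_e(\lambda)=\core_e(\mu),\qquad s_\Lambda(\lambda)=s_\Lambda(\mu),\\
\text{and}\quad\core_p\chi_\Lambda(\lambda)=\core_p\chi_\Lambda(\mu)
\quad\text{if }s_\Lambda(\mu)>1.
\end{gathered}
\end{equation}
Below, $\Lambda_{m,r}$ is the set of partitions of $r$ with at most $m$
parts.

\begin{Example}\label{counter}
Take $k=\mathbb C$ and $q=-1$, so that $e=2$. The set
\[ \Lambda=\{(9),(8,1),(7,2),(6,3),(5,4),(7,1,1)\} \]
is cosaturated. The partitions $(9)$, $(5,4)$ and $(7,1,1)$ have $2$-core
$(1)$, so $\ell_\Lambda=3$ on their $2$-class. As $\mu_2-\mu_3$ is even
for $\mu=(9)$ and for $\mu=(5,4)$, both have $s_\Lambda=1$. Thus this pair
satisfies~\eqref{MS}.

Nevertheless $(5,4)$ is alone in its block. It is incomparable with
$(7,1,1)$, so a non-zero decomposition number can only join it to a member
of~$\Lambda_{2,9}$. Decomposition numbers do not depend on the cosaturated
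set, and $\Sch(\Lambda_{2,9})$ is semisimple. This last fact is what
\eqref{MS} itself predicts. It also follows from Proposition~\ref{blocks},
because $\lambda_1-1\equiv\lambda_2-2\pmod2$ for all
$\lambda\in\Lambda_{2,9}$.
\end{Example}

The step that fails is in the proof of \cite[Lemma~3.22]{MS}, where a hook
is moved to a lower row and the result is said to lie in~$\Lambda$. In the
example this turns $(5,4)$ into $(5,2,2)\notin\Lambda$.

Much of the statement in \cite{MS} survives, as Theorem~\ref{survives}
shows. The conditions \eqref{MS} are always necessary. They are sufficient
for $\Lambda_{m,r}$, provided that $\chi_\Lambda(\lambda)$ and
$\chi_\Lambda(\mu)$ are also required to have the same size. This gives
the classification of \cite{Donkin:IV,Cox}.

Finally, the motivating case in \cite{MS} is that of a \textbf{principal}
set $\Lambda=\{\lambda\mid\lambda\gedom\omega\}$, where
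$\omega\in\Lambda_r$. Here our answer has a closed form
(Corollary~\ref{principal}). It agrees with \eqref{MS} when $p=0$, but not
always when $p>0$ (Example~\ref{counter2}).

\section{Jantzen coefficients and blocks}

This section translates the problem into one about moving beads. Only the
packaging is new.

\subsection{Beta numbers and cores}
The \textbf{beads} of a partition $\lambda$ are the integers
$\beta_i(\lambda)=\lambda_i-i$, for $i\ge1$. All other integers are
\textbf{gaps}. For $s\ge2$, the residue classes modulo $s$ are the
\textbf{runners}. The $s$-core of $\lambda$ is reached by moving a bead
$b$ to a gap $b-s$ for as long as this is possible. We use two standard
facts \cite[\S2.7]{JK}.
\begin{itemize}
\item[(C1)] Moving a bead $b$ to a gap $b+s$ adds $s$ nodes to the
diagram. In particular, a partition contains its $s$-core.
\item[(C2)] If $\lambda_i=\mu_i$ for all $i>N$, then $\lambda$ and $\mu$
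have the same $s$-core if and only if their $N$ largest beads give the
same multiset of residues modulo~$s$.
\end{itemize}
It follows that $\lambda^{(s)}$ has the same $s$-core as $\lambda$, and
that it dominates every partition of $|\lambda|$ with this core. Also, if
$s\mid t$ then partitions with the same $t$-core have the same $s$-core.

\subsection{The sum formula}
Call $\mu$ a \textbf{contraction} of $\lambda$ if it is obtained by
replacing two beads $a,b$ of $\lambda$ by two gaps $c,d$, where
\begin{equation}\label{abcd}
a>c>d>b\qquad\text{and}\qquad a+b=c+d.
\end{equation}
Then $\lambda\gdom\mu$, since the sum of the $i$ largest beads cannot
increase. For $h>0$ let $v(h)$ be the multiplicity of $q$ as a root of
$X^h-1\in k[X]$.

\begin{Theorem}[James and Mathas {\cite[Theorem~4.3]{JM}}]\label{sum}
Each Weyl module $\Delta^\lambda$ of $\Sch(\Lambda_r)$ has submodules
$\Delta^\lambda_1\supseteq\Delta^\lambda_2\supseteq\cdots$, almost all
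zero, such that $\Delta^\lambda_1$ is the radical of $\Delta^\lambda$ and
\[ \sum_{i>0}[\Delta^\lambda_i]=\sum_{\mu\in\Lambda_r}J_{\lambda\mu}[\Delta^\mu] \]
in the Grothendieck group. Here
$J_{\lambda\mu}=\pm\big(v(a-c)-v(a-d)\big)$ if $\mu$ is a contraction of
$\lambda$ as in~\eqref{abcd}, and $J_{\lambda\mu}=0$ otherwise.
\end{Theorem}

For comparison, the formula is often written as a signed sum over the ways
of removing one rim hook from each of $\lambda\gdom\mu$ so as to leave the
same partition \cite[Theorem~2.6]{LM}. This can be done only for a
contraction, and then in two ways: by $a\mapsto c$, $d\mapsto b$ or by
$a\mapsto d$, $c\mapsto b$. The contents of the two foot nodes differ by
$a-d$ and by $a-c$ respectively, and the total leg lengths have opposite
parities.

\subsection{Moves and blocks}

\begin{Definition}
An \textbf{$s$-move} takes two beads $b\not\equiv b'\pmod s$ and replaces
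them by gaps $b+h$ and $b'-h$, where $h$ is a positive multiple of~$s$.
\end{Definition}

An $s$-move preserves the size and the $s$-core, and its inverse is an
$s$-move. Of two partitions related by an $s$-move, one is a contraction
of the other.

\begin{Lemma}\label{moves}
Suppose that $\mu$ is a contraction of $\lambda$. Then
$J_{\lambda\mu}\ne0$ if and only if $\lambda$ and $\mu$ are related by an
$s$-move for some $s\in\Q$.
\end{Lemma}

\begin{proof}
If $q^h\ne1$ then $v(h)=0$. If $q^h=1$ then $v(h)$ is the largest power of
$p$ dividing $h$, or $1$ when $p=0$. Hence $v(h)=v(h')$ if and only if $h$
and $h'$ are divisible by the same members of~$\Q$. So
$J_{\lambda\mu}\ne0$ if and only if some $s\in\Q$ divides exactly one of
$a-c$ and $a-d$. This says that one of the two ways of matching $\{a,b\}$
with $\{c,d\}$ is an $s$-move.
\end{proof}

The next proof is that of Lyle and Mathas \cite[Proposition~2.9]{LM},
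which is also used in \cite[\S2]{MS}.

\begin{Proposition}\label{blocks}
The equivalence relation $\sim$ is generated by the $s$-moves between
members of $\Lambda$, for $s\in\Q$.
\end{Proposition}

\begin{proof}
Let $d_{\lambda\mu}=[\Delta^\lambda:L^\mu]$ be the decomposition numbers
of $\Sch(\Lambda_r)$. As $\Lambda$ is cosaturated, the idempotent
truncation $\Sch(\Lambda)$ has the unitriangular decomposition matrix
$D=(d_{\lambda\mu})_{\lambda,\mu\in\Lambda}$
\cite[Proposition~A3.11]{Donkin:book}. So $\sim$ is generated by the pairs
in $\Lambda$ with $d_{\lambda\mu}\ne0$ \cite[3.9.8]{GL}. By
Lemma~\ref{moves}, we must show that
$J=(J_{\lambda\mu})_{\lambda,\mu\in\Lambda}$ generates the same relation.

For $\lambda,\mu\in\Lambda$, Theorem~\ref{sum} gives
\[ \sum_{i>0}[\Delta^\lambda_i:L^\mu]
   =\sum_{\lambda\gdom\nu\gedom\mu}J_{\lambda\nu}d_{\nu\mu}=(JD)_{\lambda\mu}, \]
because every $\nu\gedom\mu$ is in $\Lambda$. Thus $JD$ and $D-I$ have
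their non-zero entries in the same places. Therefore $JD$, $D$ and
$J=(JD)D^{-1}$ are all block diagonal with respect to~$\sim$. Conversely,
if $\lambda\ne\mu$ and $d_{\lambda\mu}\ne0$ then
$J_{\lambda\nu}d_{\nu\mu}\ne0$ for some $\nu\in\Lambda$ with
$\lambda\gdom\nu$. By induction on $\lambda$, a chain of non-zero entries
of $J$ joins $\lambda$ to~$\mu$.
\end{proof}

\section{Combinatorics of moves and the classification}

We first study the moves for one value of $s$, and then combine the
different values.

\subsection{Horizontal and deep partitions}
Fix $s\ge2$ and an $s$-core $\kappa$, with $n$ as in the introduction. In
this subsection ``horizontal'' and ``deep'' refer to $s$, and to
partitions with $s$-core $\kappa$. Horizontal partitions are studied in
\cite{BV} and \cite[\S3.4]{MS}, and the name comes from the rim hooks
considered there.

If $b$ is a bead of $\kappa$ then so is $b-s$. Hence the $n$ largest beads
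of $\kappa$ are consecutive on one runner, the \textbf{main runner}. Put
\[ y=\beta_n(\kappa),\qquad x=\beta_{n+1}(\kappa),\qquad\delta=y-x. \]
Then $0<\delta<s$, and $x$ is the largest bead of $\kappa$ off the main
runner. By (C2), the $n$ largest beads of any horizontal partition lie on
the main runner. Its other beads are those of~$\kappa$.

For a partition $\nu$ set $T_i(\nu)=\sum_{h>i}(\nu_h-\kappa_h)$. If
$|\nu|=|\omega|$ then $\nu\gedom\omega$ if and only if
$T_i(\nu)\le T_i(\omega)$ for all~$i$. If $\nu$ has $s$-core $\kappa$ then
$T_0(\nu)\ge T_1(\nu)\ge\dots\ge0$ by (C1), and $\nu$ is horizontal if and
only if $T_n(\nu)=0$.

\begin{Lemma}\label{lower}
Suppose that $\lambda\gdom\mu$ are related by an $s$-move. Then $\mu$ is
deep.
\end{Lemma}

\begin{proof}
Otherwise $T_n(\lambda)\le T_n(\mu)=0$, so both partitions are horizontal.
Then they have the same beads off the main runner, whereas an $s$-move
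changes two runners.
\end{proof}

\begin{Lemma}\label{up}
Suppose that $\lambda$ is deep. Then an $s$-move takes $\lambda$ to a
partition $\lambda^+\gdom\lambda$ with $\lambda^+_1>\lambda_1$.
\end{Lemma}

\begin{proof}
Let $c$ be the largest bead of $\lambda$. Suppose that there are a bead
$d$ and a gap $g<d$ such that exactly one of $c$ and $d$ is on the runner
of~$g$. The integer $c+d-g$ exceeds $c$, so it is a gap. Replacing $c,d$
by $c+d-g,\,g$ is then an $s$-move with the required properties.

Now suppose that there is no such pair, and let $z$ be the largest bead
off the runner of~$c$. Then no bead off this runner has a smaller gap on
its own runner, and the runner of $c$ has no gap smaller than~$z$. So, in
passing to $\kappa$, only the beads greater than $z$ can move. They all
lie on the runner of $c$, and they stay greater than~$z$. Hence $z=x$,
there are $n$ such beads, and $\lambda$ is horizontal. This is a
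contradiction.
\end{proof}

\begin{Lemma}\label{tails}
Suppose that $\mu$ is deep. Then $T_n(\mu)\ge\delta$, and $T_i(\mu)\ge s$
for $i<n$.
\end{Lemma}

\begin{proof}
Build $\mu$ from $\kappa$ by steps $z\mapsto z+s$. By (C1), no step
decreases any~$T_i$. Some step takes a horizontal partition $\eta$ to a
deep one. It must move a bead $z\le x$, so $z+s\le y+s-\delta$. The $n-1$
largest beads of $\eta$ are at least $y+s$, and the next is at least~$y$.
So this step leaves the first $n-1$ rows unchanged and adds at most
$s-\delta$ nodes to row~$n$. All of its $s$ new nodes therefore lie below
row $n-1$, and at least $\delta$ of them lie below row~$n$.
\end{proof}

A horizontal partition has to move down before it can move up, as in the
proof of \cite[Lemma~3.22]{MS}. The point of the next lemma is to move
down as little as possible.

\begin{Lemma}\label{down}
Suppose that $\lambda\ne\lambda^{(s)}$ is horizontal. Then an $s$-move
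takes $\lambda$ to a deep partition $\lambda^-$ such that:
\begin{enumerate}
\item $\lambda\gdom\lambda^-$, and $\lambda^-_i=\lambda_i$ for $i=1$ and
for $i>n+1$;
\item if $\lambda\gedom\omega$ and $\mu\gedom\omega$ for some deep $\mu$,
then $\lambda^-\gedom\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $j$ be the last row in which $\lambda$ differs from $\kappa$, so that
$2\le j\le n$. The bead $b=\beta_j(\lambda)$ is on the main runner, and
$b\ge\beta_j(\kappa)+s$. Define $\lambda^-$ by
\[ \begin{array}{lll}
 b\mapsto b-s,&x\mapsto x+s,&\text{if }j<n,\\
 b\mapsto y,&x\mapsto x+b-y,&\text{if }j=n.
\end{array} \]
The new position of $b$ is a gap because it lies strictly between
$\beta_{j+1}(\lambda)$ and $\beta_j(\lambda)$. The new position of $x$ is
a gap because $x$ is the largest bead off the main runner. So this is an
$s$-move.

The new $n$th bead is $y+s-\delta$ if $j<n$, and $b-\delta$ if $j=n$. In
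both cases the new $(n+1)$st bead is $y=x+\delta$. Thus $\lambda^-$ is
obtained by subtracting $s$ from $\lambda_j$, adding $s-\delta$ to
$\lambda_n$, and adding $\delta$ to $\lambda_{n+1}$. So $\lambda^-$ is
deep and (a) holds. Since $T_j(\lambda)=0$, we also have
\[ T_i(\lambda^-)=\begin{cases}
   s,&\text{if }j\le i<n,\\
   \delta,&\text{if }i=n,\\
   T_i(\lambda),&\text{otherwise.}\end{cases} \]
In the situation of (b), Lemma~\ref{tails} now gives
$T_i(\lambda^-)\le\max\{T_i(\lambda),T_i(\mu)\}\le T_i(\omega)$ for
all~$i$.
\end{proof}

Taking $\omega=\mu$ in (b), we see that a horizontal partition
$\lambda\ne\lambda^{(s)}$ in $\Lambda$ is $s$-active if and only if
$\lambda^-\in\Lambda$.

\subsection{The Main Theorem}

\begin{Proposition}\label{active}
Suppose that $s\in\Q$ and that $\lambda\in\Lambda$ is $s$-active. Then
$\lambda\sim\lambda^{(s)}$.
\end{Proposition}

\begin{proof}
We use downward induction on $\lambda_1$, and we may assume that
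$\lambda\ne\lambda^{(s)}$. Put $\nu=\lambda$ if $\lambda$ is deep, and
$\nu=\lambda^-$ otherwise. In both cases $\nu$ is a deep member of the
$s$-class of $\lambda$, and $\nu_1=\lambda_1$. The partition $\nu^+$ of
Lemma~\ref{up} dominates $\nu$, so it lies in this class and is
$s$-active. Its first part exceeds~$\lambda_1$. By
Proposition~\ref{blocks} and induction,
$\lambda\sim\nu\sim\nu^+\sim\lambda^{(s)}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{active} each $R_s$ preserves blocks, so
$\lambda\sim\widehat\lambda$. Hence $\widehat\lambda=\widehat\mu$ implies
$\lambda\sim\mu$.

For the converse we may assume, by Proposition~\ref{blocks}, that
$\lambda\gdom\mu$ are related by an $s$-move with $s\in\Q$. They have the
same $s$-core, so $s\le r$, and both are $s$-active by Lemma~\ref{lower}.
If $t\in\Q$ and $t>s$ then $s\mid t$. So $R_t$ preserves $s$-cores, and it
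never moves a partition down in the dominance order. Therefore, after all
of these $R_t$ have been applied, the images of $\lambda$ and $\mu$ are
still $s$-active members of one $s$-class. Then $R_s$ sends both to
$\lambda^{(s)}$, and so $\widehat\lambda=\widehat\mu$.

Finally, if $\mu\sim\lambda$ then $\widehat\lambda=\widehat\mu\gedom\mu$.
\end{proof}

\begin{Example}
Let $q=1$, $e=p=2$ and $\Lambda=\Lambda_{2,15}\cup\{(13,1,1)\}$, so that
$\widehat\lambda=R_2R_4R_8(\lambda)$. The partitions in $\Lambda$ with
$2$-core $(1)$ are
\[ (15),\quad(13,2),\quad(13,1,1),\quad(11,4),\quad(9,6), \]
and only $(13,1,1)$ is $2$-deep. The first three are $2$-active, so they
lie in one block. Although $(9,6)$ is not $2$-active, it is $8$-deep with
$8$-core $(5,2)$. So $R_8$ sends it to $(13,2)$, and it lies in this block
too. The partition $(11,4)$ is an $8$-core. For $s=2$ and $s=4$ it has
$n=2$, and it dominates no member of $\Lambda$ with three parts. It is
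therefore fixed by every $R_s$ and forms a block by itself. The
conditions~\eqref{MS} would put all five partitions in one block.
\end{Example}

\subsection{Principal weight posets}

\begin{Corollary}\label{principal}
Suppose that $\Lambda$ is principal and that $\lambda\in\Lambda$. Let
$t\in\Q$ be minimal such that the $t$-class of $\lambda$ contains a
$t$-deep partition. Then this $t$-class is the block of $\lambda$. If
there is no such $t$ then $\lambda$ is alone in its block.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lower}, there is no $s$-move inside an $s$-class without
$s$-deep members. This proves the last claim. It also shows that, if $t$
exists, any $s$-move in $\Lambda$ with $s\in\Q$ that starts in the
$t$-class $C$ of $\lambda$ has $t\mid s$. Such a move stays in~$C$, so $C$
is a union of blocks.

Apply Lemma~\ref{down}(b) with $\omega$ the least element of~$\Lambda$. It
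gives $\nu^-\in\Lambda$ for every $t$-horizontal $\nu\ne\lambda^{(t)}$
in~$C$. So all members of $C$ are $t$-active, and $C$ is a single block by
Proposition~\ref{active}.
\end{proof}

For instance, take $\Lambda=\Lambda_r$. If $\kappa$ is an $e$-core with
$|\kappa|<r$ and $|\kappa|\equiv r\pmod e$, then lengthening its first
column gives an $e$-deep partition of~$r$. So the blocks of
$\Sch(\Lambda_r)$ are the $e$-classes, as in~\cite{JM}.

\subsection{The conditions of Mathas and Soriano}
Write $\lambda\approx\mu$ if \eqref{MS} holds and, when
$s_\Lambda(\mu)>1$, also $|\chi_\Lambda(\lambda)|=|\chi_\Lambda(\mu)|$.
The extra condition is automatic when $s_\Lambda(\mu)=e$, so $\approx$ is
just \eqref{MS} when $p=0$.

If $e=0$ or $\ell_\Lambda(\mu)\le1$ then the $e$-class of $\mu$ is
$\{\mu\}$, and $\mu$ is alone under both $\sim$ and~$\approx$. So assume
that $e>0$ and $\ell=\ell_\Lambda(\mu)\ge2$. Put $s=s_\Lambda(\mu)$, and
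let $t=e$ if $s=1$ and $t=sp$ otherwise. Congruence modulo $0$ means
equality, and the $0$-class of $\mu$ is~$\{\mu\}$.

The members of the $e$-class of $\mu$ share all of their beads except the
$\ell$ largest, which we call \textbf{free}. For $\lambda$ in this class,
$s_\Lambda(\lambda)=s$ if and only if the free beads of $\lambda$ are all
congruent modulo $s$ but not all congruent modulo~$t$.

\begin{Lemma}\label{translate}
We have $\lambda\approx\mu$ if and only if $\lambda$ lies in the $t$-class
of~$\mu$.
\end{Lemma}

\begin{proof}
By (C2), $s_\Lambda$ is constant on the $t$-class of $\mu$. This settles
the case $s=1$. For $s>1$ it allows us to assume that $\lambda$ is in the
$e$-class of $\mu$ and that $s_\Lambda(\lambda)=s$.

The $s$-core of $\lambda$ lies between $\core_e(\lambda)$ and $\lambda$,
so it agrees with them below row~$\ell$. By (C2) its $\ell$ largest beads
lie on one runner, so they are $b-s,\dots,b-\ell s$ for some
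$b=b(\lambda)$. Hence $\chi=\chi_\Lambda(\lambda)$ is a partition, and the
free beads of $\lambda$ are
\[ b+s(\chi_i-i),\qquad 1\le i\le\ell. \]
Their sum does not depend on $\lambda$. So
$|\chi_\Lambda(\lambda)|=|\chi_\Lambda(\mu)|$ if and only if
$b(\lambda)=b(\mu)$, that is, if and only if $\lambda$ and $\mu$ have the
same $s$-core. When this holds, (C2) shows that they have the same
$sp$-core if and only if $\chi_\Lambda(\lambda)$ and $\chi_\Lambda(\mu)$
have the same $p$-core.
\end{proof}

\begin{Theorem}\label{survives}
Suppose that $\Lambda$ is cosaturated and that $\lambda,\mu\in\Lambda$.
\begin{enumerate}
\item If $\lambda\sim\mu$ then $\lambda\approx\mu$. In particular,
\eqref{MS} holds.
\item The converse is true if $\Lambda=\Lambda_{m,r}$.
\item The converse is true if $\Lambda$ is principal and either $p=0$ or
$s_\Lambda(\mu)=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
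Keep the notation above, and let $C$ be the $t$-class of $\mu$. Consider a
$u$-move in $\Lambda$, with $u\in\Q$, that starts in~$C$. It stays in the
$e$-class, so it moves two free beads. These are congruent modulo $s$ but
not modulo $u$. Hence $t\mid u$ and the move stays in~$C$. With
Lemma~\ref{translate}, this proves~(a).

For (b) and (c) we may assume that $t\ne0$. By Proposition~\ref{active} it
is enough to show that $\nu^-\in\Lambda$ for every $t$-horizontal
$\nu\ne\mu^{(t)}$ in~$C$. Let $n$ be the integer attached to the $t$-core
of~$\mu$. The $n$ largest beads of $\nu$ are congruent modulo $t$ and the
$\ell$ largest are not, so $n<\ell$. In case (b) we have $\ell\le m$, so
$\nu^-$ has at most $m$ parts by Lemma~\ref{down}(a). In case (c) we have
$t=e$, and some member of $C$ differs from the $e$-core in row $\ell>n$.
This member is $e$-deep, so $\nu^-\in\Lambda$ by Lemma~\ref{down}(b).
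\end{proof}

We end by showing that the restrictions in (b) and (c) cannot be omitted.

\begin{Example}
The condition on sizes is needed in (b). Let $e=p=2$ and
$\Lambda=\Lambda_{4,26}$. The partitions $(17,6,3)$ and $(11,8,5,2)$ have
$2$-core $(3,2,1)$ and $s_\Lambda=4$. Their images under $\chi_\Lambda$
are $(2)$ and the empty partition, so they satisfy~\eqref{MS}. By
Theorem~\ref{survives}(a) they lie in different blocks.
\end{Example}

\begin{Example}\label{counter2}
Part (c) does not extend to all principal sets. Let $(e,p)=(2,3)$ and let
$\Lambda$ be the set of partitions that dominate $(14,7,2)$. This
partition has $2$-core $(2,1)$, as do $\lambda=(20,3)$ and $\mu=(14,9)$.
So $\ell_\Lambda=3$ on their $2$-class and
$s_\Lambda(\lambda)=s_\Lambda(\mu)=2$. Both $\chi_\Lambda(\lambda)=(9,1)$
and $\chi_\Lambda(\mu)=(6,4)$ have $3$-core $(3,1)$. Hence
$\lambda\approx\mu$.

The $2$-core $(2,1)$ has $n=3$, so the $2$-class of $\lambda$ has no
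$2$-deep member. The $6$-core of $\lambda$ is $(8,3)$, with $n=2$ and
$\delta=4$. Members of $\Lambda$ have at most two nodes below row~$2$, so
by Lemma~\ref{tails} the $6$-class has no $6$-deep member. For all larger
$t\in\Q$ the partition $\lambda$ is a $t$-core. By
Corollary~\ref{principal}, $\lambda$ is alone in its block.
\end{Example}

\end{document}
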